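\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\F{\mathcal{F}}
\def\bA{{\bf A}}
\def\bB{{\bf B}}
\def\bK{{\bf K}}
\def\bL{{\bf L}}
\def\bS{{\bf S}}
\def\wt{\widetilde}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Higher order Fourier analysis without compactness or boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy's structure theorem for the Gowers norm $U_{k+1}$ concerns bounded functions on compact abelian groups. We extend it, with its regularity lemma and inverse theorem, to all functions in the critical space $L^p$, $p=2^{k+1}/(k+2)$, on all locally compact abelian groups. The structured part becomes a sum of functions on covers of compact nilspaces. The correlation and the Euclidean dimension in our inverse theorem are optimal. On compact groups we also prove the original statement for functions dominated by a weight in which a single pattern, three parallel $k$-cubes, has the expected density. The number three cannot be lowered, even as a real exponent. In particular, for every $k$, a $U_{k+2}$-pseudorandom majorant is enough and a $U_{k+1}$-pseudorandom one is not.
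\end{abstract}

\tableofcontents

\section{Introduction}

The basic problem of higher order Fourier analysis is to describe the functions on which the uniformity norms of Gowers \cite{Gow} are large. It was solved for intervals in \cite{GTZ} and for vector spaces over finite fields in \cite{TZ}. The main theorem of Szegedy's paper \cite{Sz} treats all compact abelian groups at once. It says that a bounded function on an ultra product of such groups is, up to an error of zero $U_{k+1}$ norm, a function on a compact $k$-step nilspace factor. A regularity lemma and an inverse theorem follow.

Candela and Szegedy \cite{CS} gave another proof, which also covers nilmanifolds. Candela, Gonz\'alez-S\'anchez and Szegedy \cite{CGS} recently replaced the nilspaces in the inverse theorem by nilmanifolds, proving the Jamneshan--Tao conjecture. Good bounds are known for special groups or orders \cite{LSS},\cite{Mil},\cite{GP}. All these results make two assumptions.

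\medskip

\noindent 1.)~{\it The domain is compact. (Intervals are embedded in finite groups.)}

\noindent 2.)~{\it The function is bounded.}

\medskip

\noindent We go beyond them in two ways, each with an optimal exponent.

\medskip

\noindent 3.)~{\it We treat locally compact abelian groups and functions in the critical Lebesgue space.}

\noindent 4.)~{\it On compact groups we treat functions under a sparse majorant, and we find how pseudorandom the majorant has to be.}

\medskip

Groups in this paper are abelian, Hausdorff and second countable. We fix $k\geq1$ and put
$$d=k+1,\qquad D=2^d,\qquad p=D/(d+1),\qquad p'=p/(p-1).$$
Let $A$ be a locally compact group with Haar measure $\mu$. With $\Delta_tf(x)=f(x)\overline{f(x+t)}$ the Gowers norm is given by $\|f\|_{U_d}^D=\int\Delta_{t_1}\dots\Delta_{t_d}f(x)\,d\mu^{d+1}$. Eisner and Tao \cite{ET} proved that
\begin{equation}\label{young}
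\|f\|_{U_d}\leq\|f\|_p\ \text{ on every }A,\qquad \|f\|_{U_d}\leq\kappa^n\|f\|_p\ \text{ on }\R^n,
\end{equation}
where $\kappa=2^{d/D}(d+1)^{-(d+1)/(2D)}<1$ and Gaussians give equality on $\R^n$. Dilations of $\R$ show that no exponent other than $p$ is possible.

Functions that almost attain equality are described in \cite{ET} and \cite{Neu}. We ask what happens when $\|f\|_{U_d}/\|f\|_p$ is merely separated from $0$. For the Hausdorff--Young inequality on $\R^n$, which includes the case $k=1$, Christ \cite{Ch} showed that $|f|$ then concentrates on a generalized progression.

There is no preferred scale in this question. The function may live on a small subgroup, on a progression, or on several such sets of unrelated sizes. So we need local versions of Szegedy's structured functions.

We use the nilspace terminology of \cite{Sz}. In particular $C^n(N)$ is the set of $n$-cubes of $N$, and for compact $N$ it carries a Haar probability measure. A morphism into $N$ is $b$-balanced if, for all $n\leq1/b$, the image of a random $n$-cube has a distribution within $b$ of that measure. Here metrics on finite dimensional nilspaces, and metrizations of weak convergence, are fixed in advance. We write $\T=\R/\Z$, and $|t|$ is the maximum norm on $\R^r$.

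\begin{definition}[Covers] Let $N$ be a compact nilspace, $r\geq0$, and $\chi:N\to\T^r$ a continuous morphism. The corresponding {\bf cover} is
$$\wt N=\{(y,t)\in N\times\R^r:\chi(y)=t+\Z^r\}.$$
A cube in $\wt N$ is a cube $c$ in $N$ together with an affine lift of $\chi\circ c$ to $\R^r$. To integrate over points or cubes of $\wt N$ we sum over the lifts and then use the Haar measure. This defines the $L^p$ and $U_d$ norms on $\wt N$. The {\bf Euclidean rank} of the cover is $\dim\chi(N)$. We write $\wt N(R)$ for the part of $\wt N$ where $|t|<R$.
\end{definition}

\begin{definition}[Charts] A {\bf chart} of $A$ of radius $R$ and volume $V$ consists of a compact group $K$, a continuous affine homomorphism $\chi:K\to\T^r$ and a homeomorphism $\theta$ from $\wt K(R)$ onto an open subset of $A$. We require that $\theta$ multiplies measures by $V$ and that
$$\theta(u_1)+\theta(u_2)=\theta(u_3)+\theta(u_4)\iff u_1+u_2=u_3+u_4.$$
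\end{definition}

A chart with $r=0$ is a coset of a compact open subgroup. Boxes in $\R^r$ come from $K=\T^r$, and sufficiently proper progressions in $\Z$ come from finite subgroups $K\leq\T^r$.

Up to isomorphism and adding a constant to $\chi_N$, there are countably many pairs $(N,\chi_N)$ where $N$ is a finite dimensional compact $k$-step nilspace and $\chi_N$ is a continuous morphism into a torus. We fix an enumeration of them.

\begin{definition}[Local nilspace polynomials]\label{lnp} Let $(N,\chi_N)$ be one of the first $m$ pairs. Let $g:N\times\R^r\to\mathbb{C}$ vanish for $|t|>m$ and have supremum and Lipschitz constant at most $m$. Let $(K,\chi,\theta)$ be a chart of volume $V$ and radius $R>6dm$, and let $\phi:K\to N$ be a continuous morphism with $\chi=\chi_N\circ\phi$. For $\alpha\in\{p,p'\}$ the function
$$\psi(\theta(x,t))=V^{-1/\alpha}g(\phi(x),t),\qquad\psi=0\ \text{ outside the chart},$$
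is a {\bf local nilspace polynomial} of complexity $m$, normalized in $L^\alpha$. Its {\bf profile} is $g$ restricted to $\wt N$, and its Euclidean rank is that of $\wt N$. It is $b$-balanced if $\phi$ is.
\end{definition}

If $A$ is compact with total measure one, $r=0$ and $\theta$ is the identity, then these are the nilspace polynomials of \cite{Sz}, up to a bounded factor.

\begin{theorem}[Regularization]\label{reg} For every $\epsilon>0$ and $\beta:\mathbb{N}\to(0,1)$ there is a number $M$ with the following property. If $A$ is a locally compact group and $\|f\|_p\leq1$, then there are $J\leq m\leq M$ and a decomposition $f=f_1+\dots+f_J+f_e+f_r$ such that
\begin{enumerate}
\item each $f_j$ is a $\beta(m)$-balanced local nilspace polynomial of complexity $m$, normalized in $L^p$, on a chart of radius at least $1/\beta(m)$,
\item $\|f_e\|_p\leq\epsilon$ and $\|f_r\|_{U_{k+1}}\leq\beta(m)$,
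\item the profiles $g_j$ satisfy $\sum_j\|g_j\|_p^p\leq1$ and $\bigl|\|f\|_{U_{k+1}}^D-\sum_j\|g_j\|_{U_{k+1}}^D\bigr|\leq\epsilon$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharp inverse theorem]\label{inv} For every $\delta,\epsilon\in(0,1)$ there is a number $M$ with the following property. Let $A$ be a locally compact group, $\|f\|_p\leq1$ and $\|f\|_{U_{k+1}}\geq\delta$. Then there is a local nilspace polynomial $\psi$ of complexity at most $M$, normalized in $L^{p'}$, such that $\|\psi\|_{p'}\leq1$ and
\begin{equation}\label{corr}
|\<f,\psi\>|\geq(1-\epsilon)\,(\delta/\kappa^\rho)^{\frac{k+2}{k+1}},
\end{equation}
where $\rho$ is the Euclidean rank of $\psi$.

Conversely, if $\|f\|_p\leq1$ and $|\<f,\psi\>|\geq c>0$ for some $\psi$ of complexity $m$ normalized in $L^{p'}$, then $\|f\|_{U_{k+1}}\geq c'(c,m,k)>0$.
\end{theorem}

The left side of (\ref{corr}) is at most $1$, so for small enough $\epsilon$ we get
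\begin{equation}\label{rank}
\rho\leq\log(1/\delta)/\log(1/\kappa).
\end{equation}
Both (\ref{corr}) and (\ref{rank}) are best possible, including the constants (chapter \ref{optimal}). For $\delta>\kappa$ we have $\rho=0$, and $\psi$ lives on boundedly many cosets of a compact open subgroup. By the embedding theorem of \cite{CGS} one can also express $\psi$, up to a small uniform error in $g$, through a nilmanifold.

\bigskip

We turn to sparse functions on a compact group $K$ of total measure one. These need not be bounded in any $L^\alpha$ with $\alpha>1$. Green and Tao \cite{GT} transferred the inverse theorem on intervals to functions dominated by a pseudorandom weight $\nu$. The weakest norm condition I know of is due to Dodos and Kanellopoulos \cite{DK}, who require $\|\nu-1\|_{U_{2k+2}}$ to be small. For $h\in K^k$ put
$$\Phi_\nu(h)=\E_x\,\Delta_{h_1}\dots\Delta_{h_k}\nu(x).$$
For $\nu\geq0$ we have $\E\Phi_\nu^2=\|\nu\|_{U_{k+1}}^{2^{k+1}}$ and $\E\Phi_\nu^4\leq\|\nu\|_{U_{k+2}}^{2^{k+2}}$. The moment that matters lies between these two. It counts triples of parallel $k$-cubes.

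\begin{theorem}[Sparse functions]\label{sparse} For every $\delta,\epsilon\in(0,1)$ there are $\eta>0$ and $M$ with the following property. Let $\nu\geq0$ be in $L^\infty(K)$, with $\E\nu=1$ and $\E\Phi_\nu^3\leq1+\eta$, and let $|f|\leq\nu$. Then $\|f-g\|_{U_{k+1}}\leq\epsilon$ for some $g$ with $|g|\leq1$. If $\|f\|_{U_{k+1}}\geq\delta$, then $|\<f,\psi\>|\geq(1-\epsilon)\delta^p$ for a nilspace polynomial $\psi$ of degree $k$ and complexity at most $M$ with $|\psi|\leq1$.
\end{theorem}

Nothing here depends on $\|\nu\|_\infty$. The hypothesis holds whenever $\E\nu=1$ and $\|\nu-1\|_{U_{k+2}}$ is small. The correlation $\delta^p$ is optimal, as indicator functions of subgroups show. It would be natural to hope that small $\|\nu-1\|_{U_{k+1}}$ is enough, but this is false.

\begin{theorem}[The exponent three is optimal]\label{example} For every $k\geq1$ there are finite groups $K_i$ and functions $|f_i|\leq\nu_i$ on them with $\E\nu_i=1$ such that
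\begin{enumerate}
\item $\E\Phi_{\nu_i}^s\to1$ for every $0<s<3$, $\E\Phi_{\nu_i}^3$ is bounded, and $\|\nu_i-1\|_{U_{k+1}}\to0$,
\item $\liminf\|f_i\|_{U_{k+1}}\geq1$,
\item $\<f_i,\psi_i\>\to0$ for all nilspace polynomials $\psi_i$ of degree $k$ and bounded complexity.
\end{enumerate}
\end{theorem}

As in \cite{Sz}, the finite statements come from exact ones on ultra products, namely theorems \ref{main} and \ref{main2}. Each contains Szegedy's main theorem and uses it as an input. We first split a function according to the scales on which it concentrates, in the spirit of profile decompositions \cite{Ge}. At each scale we divide by a lattice to reach a compact group. For theorem \ref{sparse} we apply the densification idea of Conlon, Fox and Zhao \cite{CFZ} in one direction at a time, which is why only three parallel cubes appear.

The numbers $M$ are not effective. Note also that the hypothesis of theorem \ref{inv} cannot hold on $\R^n$ if $\kappa^n<\delta$. We do not treat the weaker hypothesis $\|f\|_{U_d}\geq\delta\kappa^n\|f\|_p$ uniformly in $n$.

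\section{Gowers norms on locally compact groups}

Let $\mathcal{C}$ denote complex conjugation. For systems $F=\{f_v\}_{v\in\{0,1\}^d}$ and $G=\{g_v\}_{v\neq0}$, the Gowers inner product and the convolution are
$$(F)=\int\prod_v\mathcal{C}^{|v|}f_v(x+v\cdot h)\,dx\,dh,\qquad[G](x)=\int\prod_{v\neq0}\mathcal{C}^{|v|+1}g_v(x+v\cdot h)\,dh,$$
where $|v|$ is the sum of the coordinates. Thus $\<f,[G]\>$ is a Gowers inner product. The Gowers--Cauchy--Schwarz inequality and (\ref{young}) give
\begin{equation}\label{gcs}
|(F)|\leq\prod_v\|f_v\|_{U_d}\leq\prod_v\|f_v\|_p.
\end{equation}

\subsection{Concentration on approximate groups}

\begin{lemma}\label{sets} Let $\mu(E_v)\leq m_v$ with $0<m_v<\infty$, and let $I$ be the Gowers inner product of the functions $1_{E_v}$.
\begin{enumerate}
\item $I\leq(\min_v m_v/\max_v m_v)^c\prod_vm_v^{1/p}$, where $c=c(k)>0$.
\item If $uw$ and $u'w'$ are opposite edges of a two dimensional face, with $w-u=w'-u'$, then
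$$I\leq(\max_v m_v)^{d-2}\int\mu(E_u\cap(E_w-t))\,\mu(E_{u'}\cap(E_{w'}-t))\,dt.$$
\end{enumerate}
\end{lemma}

\begin{proof} Call $B\subset\{0,1\}^d$ a basis if it is an affine basis of $\Z^d$. Then $(x,h)\mapsto(x+v\cdot h)_{v\in B}$ preserves the measure on $A^{d+1}$, so $\log I\leq\ell(B):=\sum_{v\in B}\log m_v$. By symmetry every vertex lies in a fraction $(d+1)/D=1/p$ of the bases. Hence the mean of $\ell$ is $p^{-1}\sum_v\log m_v$.

Any three of $0,e_1,e_2,e_1+e_2$ form a basis together with $e_3,\dots,e_d$. So for every edge there are two bases that differ only by exchanging its endpoints. This gives $\max\ell-\min\ell\geq d^{-1}\log(\max m_v/\min m_v)$. The mean of $\ell$ exceeds $\min\ell$ by at least $\max\ell-\min\ell$ divided by the number of bases, and the first claim follows.

For the second claim we may assume that the face is $\{0,e_1,e_2,e_1+e_2\}$. Keep only the factors at this face and at $e_3,\dots,e_d$, and integrate over $h_3,\dots,h_d$.
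\end{proof}

An {\bf $n$-approximate group} is an open, precompact, symmetric set $S\ni0$ such that $S+S$ is covered by $n$ translates of $S$. We write $lS$ for the $l$-fold sumset.

We use Tao's form of the Balog--Szemer\'edi--Gowers theorem \cite[\S5]{Tao}. For every $\alpha>0$ there is $n$ such that, whenever $0<\mu(E)<\infty$ and $\int\mu(E\cap(E-t))^2dt\geq\alpha\mu(E)^3$, there are an $n$-approximate group $S$ and $a\in A$ with
$$\mu(S)\leq n\mu(E),\qquad\mu(E\cap(a+S))\geq\mu(E)/n.$$
It is stated there for open precompact sets $E$, and these approximate every set of finite measure. Replacing $S$ by $S+\{0,a,-a\}$ and increasing $n$, we can take $a=0$.

\begin{lemma}\label{conc} For every $\delta>0$ there is $n$ with the following property. If $\|f\|_p\leq1$ and $\|f\|_{U_d}\geq\delta$, then there is an $n$-approximate group $S$ such that $|f|\geq\mu(S)^{-1/p}/n$ on a subset of $S$ of measure at least $\mu(S)/n$.
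\end{lemma}

\begin{proof} We may assume $f\geq0$. For $j\in\Z$ let
$$s_j=\inf\{s\geq0:\mu(f>s)\leq2^j\},\quad E_j=\{s_j<f\leq s_{j-1}\},\quad a_j=2^{j/p}s_{j-1}.$$
The sets $E_j$ partition $\{f>0\}$ up to a null set, $\mu(E_j)\leq2^j$, and $\sum_ja_j^p\leq4$. Let $Z=\{j:a_j\leq\tau\}$. By lemma \ref{sets} and the inequality of arithmetic and geometric means,
$$\Bigl\|\sum_{j\in Z}f1_{E_j}\Bigr\|_{U_d}^D\leq\sum_{(j_v)\in Z^D}2^{-c(\max j_v-\min j_v)}\prod_va_{j_v}\leq C\sum_{j\in Z}a_j^D\leq4C\tau^{D-p}.$$
Choose $\tau$ so that this is at most $(\delta/2)^D$. There are at most $4\tau^{-p}$ indices outside $Z$, so one of them has $\|f1_{E_j}\|_{U_d}\geq\delta_1$, where $\delta_1=\delta\tau^p/8$.

Put $V=2^j$, and let $E$ be the part of $E_j$ where $f\geq\delta_1V^{-1/p}/2$. On the rest of $E_j$ the $L^p$ norm of $f$ is at most $\delta_1/2$. Since $f\leq4V^{-1/p}$ on $E_j$, we get $\|1_E\|_{U_d}\geq\delta_1V^{1/p}/8$. It follows that $(\delta_1/8)^pV\leq\mu(E)\leq V$. The second part of lemma \ref{sets} gives $\int\mu(E\cap(E-t))^2dt\geq(\delta_1/8)^DV^3$. Now apply Tao's theorem to $E$.
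\end{proof}

\subsection{Approximation by convolutions}

The cover $\wt K$ of a compact group is a coset of a closed subgroup of $K\times\R^r$, so convolutions on it make sense. The next lemma adapts an argument of Green and Tao \cite[\S11]{GT}.

\begin{lemma}\label{dual} For every $m$ and $\epsilon>0$ there is $C$ with the following property. In the setting of definition \ref{lnp}, the function $g(\phi(x),t)$ on $\wt K$ is uniformly within $\epsilon$ of a sum of at most $C$ convolutions of functions that are bounded by $C$ and vanish for $|t|>2dm$.
\end{lemma}

\begin{proof} By the Arzel\`a--Ascoli theorem it is enough to treat fixed $N$, $r$ and $g$. Let $b\geq0$ be continuous and supported on $[-1,1]^r$, with $\sum_{z\in\Z^r}b(t+z)=1$.

In a $d$-cube $(y_v,t_v)_v$ of the $k$-step nilspace $N\times\R^r$, the vertex $(y_0,t_0)$ is a function of the other vertices. This function is continuous because $C^d(N)$ is compact. Therefore
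$$H=g(y_0,t_0)\prod_{s=1}^db(t_{e_s})$$
is a continuous function on the closed set formed by the tuples $(y_v,t_v)_{v\neq0}$. On its support $|t_v|\leq(2d-1)m$ for all $v$. By the Stone--Weierstrass theorem it is uniformly within $\epsilon_1$ of a finite sum of products $\prod_{v\neq0}g_v(y_v,t_v)$, with each $g_v$ continuous and vanishing for $|t|>2dm$.

Now compose with $\phi$ and integrate over the cubes of $\wt K$ with a given vertex $(x,t)$ at $0$. Their vertices at $e_1,\dots,e_d$ range freely over $\wt K$. So $H$ integrates to $g(\phi(x),t)$, the products integrate to convolutions, and the error is at most $\epsilon_1(4dm+1)^{rd}$.
\end{proof}

\noindent{\it Proof of the converse in theorem \ref{inv}.}~The convolutions in lemma \ref{dual} vanish for $|t|>6dm$, and the radius of the chart is larger than this. Since $d-(D-1)/p=-1/p'$, moving the functions to $A$ with the factor $V^{-1/p}$ moves their convolution to $A$ with the factor $V^{-1/p'}$. By (\ref{gcs}) and H\"older's inequality,
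$$|\<f,\psi\>|\leq C'(m,\epsilon)\|f\|_{U_d}+\epsilon(12dm+1)^{r/p'}\|f\|_p.$$
Choose $\epsilon$ so that the last term is at most $c/2$.\qed

\section{Ultra product groups and their scales}

We fix a non-principal ultra filter $\omega$. Limits in $i$ are taken along $\omega$, and ``almost all $i$'' refers to $\omega$.

\subsection{The compact case}\label{compact}

Let $\bK=\prod_\omega K_i$ be an ultra product of compact groups, with the ultra limit measure. We use the following results of Szegedy on its Fourier $\sigma$-algebras $\F_0\subset\F_1\subset\dots$. They are in \cite[\S3.3, \S3.4, \S4, \S6.1]{Sz}; see also \cite{CS} for the construction of the factors and morphisms. They are trivial if $\bK$ is finite.

\medskip

\noindent{\bf (S1)}~A bounded function $u$ has $\|u\|_{U_{j+1}}=0$ if and only if $\E(u|\F_j)=0$. Ultra limits of characters are measurable in $\F_1$.

\medskip

\noindent{\bf (S2)}~Every separable sub $\sigma$-algebra of $\F_k$ lies in the $\sigma$-algebra generated by a {\bf strong factor} $\gamma:\bK\to N$. This is an $\F_k$-measurable morphism to a compact $k$-step nilspace that induces measure preserving maps $C^n(\bK)\to C^n(N)$ for all $n$.

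\medskip

\noindent{\bf (S3)}~Such an $N$ is an inverse limit of finite dimensional nilspaces $N_l$. The induced maps $\gamma_l:\bK\to N_l$ are strong factors, and they are ultra limits of continuous morphisms $\phi_{l,i}:K_i\to N_l$.

\medskip

\noindent{\bf (S4)}~For a bounded system $G=\{g_v\}_{v\neq0}$, the function $\E([G]|\F_{k-1})$ is the convolution of the functions $\E(g_v|\F_{k-1})$.

\medskip

By (\ref{young}) and approximation, (S1) also shows that $\|u\|_{U_d}=0$ whenever $u\in L^p(\bK)$ and $\E(u|\F_k)=0$.

\subsection{Scales}

Let $A_i$ be locally compact groups and $\bA=\prod_\omega A_i$. There is no canonical measure on $\bA$, so we work with the space $\bL$ of norm bounded sequences $f_i\in L^p(A_i)$, modulo those with $\lim\|f_i\|_p=0$. The norm $\|f\|_p$, the seminorm $\|f\|_{U_d}$ and Gowers inner products are defined on $\bL$ as limits, and (\ref{gcs}) holds.

As a Banach lattice $\bL$ is again an $L^p$ space \cite{Hei}. Elements $f,g$ are {\bf disjoint} if $|f|\wedge|g|=0$, and $\|\cdot\|_p^p$ is additive on disjoint elements. An {\bf ideal} is a subspace that contains $f$ whenever it contains some $g$ with $|f|\leq|g|$. Every closed ideal in an $L^p$ space has a projection $P$ such that $f-Pf$ is disjoint from the ideal. In particular $Pf$ is the element of the ideal nearest to $f$.

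An approximate group in $\bA$ is a sequence $S=(S_i)$ of $n$-approximate groups with $n$ fixed. Let $I_S\in\bL$ be given by the functions $\mu(S_i)^{-1/p}1_{S_i}$. Let $\bL_S$ be the closed ideal generated by $I_S,I_{2S},I_{3S},\dots$, and let $P_S$ be its projection.

Two approximate groups are commensurable if, for almost all $i$, each is covered by a fixed number of translates of the other. A {\bf scale} is a commensurability class. If $S,T$ belong to a scale $\mathfrak{s}$, then so does $S+T$, and $\bL_{S+T}$ contains $\bL_S$ and $\bL_T$. Hence the closure $\bL_\mathfrak{s}$ of $\bigcup_{S\in\mathfrak{s}}\bL_S$ is a closed ideal. Its projection $P_\mathfrak{s}$ has the property that $P_\mathfrak{s}f$ is approximated arbitrarily well by elements $P_Sf$ with $S\in\mathfrak{s}$.

\begin{proposition}\label{scales} The ideals of different scales are disjoint, and $\|\cdot\|_{U_d}^D$ is additive on sums of elements from different scales. For every $f\in\bL$ we have
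$$\sum_\mathfrak{s}\|P_\mathfrak{s}f\|_p^p\leq\|f\|_p^p,\qquad\Bigl\|f-\sum_\mathfrak{s}P_\mathfrak{s}f\Bigr\|_{U_d}=0.$$
\end{proposition}

\begin{proof} We claim that if $S$ and $T$ are not commensurable then
\begin{equation}\label{apart}
\lim\ \sup_x\frac{\mu(S_i\cap(x+T_i))}{\max(\mu(S_i),\mu(T_i))}=0.
\end{equation}
Suppose that $E=S_i\cap(x+T_i)$ makes the ratio at least $c>0$. The sets $s+E$ with $s\in S_i$ lie in $2S_i$, so a maximal disjoint family of them has bounded size. Hence boundedly many translates of $E-E\subset2T_i$ cover $S_i$. The same holds with $S$ and $T$ exchanged, which proves the claim. In particular $I_S\wedge I_T=0$, so different scales have disjoint ideals.

For additivity we show that a Gowers inner product vanishes if its entries come from scales that are not all equal. By domination and (\ref{gcs}) we can assume that the entries are elements $I_{S_v}$. If the measures of the $S_v$ are not all comparable, then the first part of lemma \ref{sets} applies. Otherwise they are all comparable to some $V_i$. Choose an edge $uw$ with different scales at its ends. By (\ref{apart}) the integral in the second part of lemma \ref{sets} is $o(V_i^3)$. The inner product of the indicator functions is therefore $o(V_i^{d+1})=o(V_i^{D/p})$, as required.

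Disjointness gives the inequality in the statement and the convergence of $\sum P_\mathfrak{s}f$. The remainder is disjoint from every $I_S$, so lemma \ref{conc} shows that its $U_d$ seminorm is zero.
\end{proof}

\subsection{Ultra charts}

An {\bf ultra chart} is a sequence of charts $(K_i,\chi_i,\theta_i)$ of the groups $A_i$, defined for almost all $i$, with a common $r$ and with radii tending to infinity. Let $V_i$ be their volumes, $\bK=\prod_\omega K_i$ and $\chi=\lim\chi_i:\bK\to\T^r$. We define the cover $\wt\bK\subset\bK\times\R^r$ and its measures as before, using the ultra limit measures on $\bK$ and $C^d(\bK)$. The distribution of $\chi$ is a weak limit of Haar measures on cosets of closed subgroups of $\T^r$, and so it is itself such a measure. Let $\rho$ be the dimension of its support.

\begin{lemma}\label{sharp} Gowers inner products on $\wt\bK$ satisfy $|(\{F_v\})|\leq\kappa^{\rho D}\prod_v\|F_v\|_p$.
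\end{lemma}

\begin{proof} Let $L\subset\R^r$ be the preimage of the support of the distribution of $\chi$. It is a translate of a group isomorphic to $\R^\rho\times\Z^{r-\rho}$. The coordinate $t$ maps the measures on points and cubes of $\wt\bK$ to those of $L$. Put $F_v^\sharp(t)=\E(|F_v|^p\,|\,t)^{1/p}$.

A star consists of a vertex of $\{0,1\}^d$ and its $d$ neighbours. Each vertex lies in $d+1$ of the $D$ stars, so for every cube $c$
$$\prod_v|F_v(c_v)|=\prod_{\text{stars }B}\Bigl(\prod_{v\in B}|F_v(c_v)|^p\Bigr)^{1/D}.$$
The vertices in a star are distributed according to the product measure, and their $t$-coordinates determine those of the whole cube. We condition on these coordinates and use H\"older's inequality. This bounds $|(\{F_v\})|$ by the inner product of the functions $F_v^\sharp$ on $L$. Now use (\ref{gcs}) and (\ref{young}), first on $\R^\rho$ for each fixed cube in $\Z^{r-\rho}$, and then on $\Z^{r-\rho}$.
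\end{proof}

Call a function on $\wt\bK$ {\bf elementary} if it has the form $F(x,t)=G(u(x),t)$. Here $u=\lim u_i$ for Borel maps $u_i$ from $K_i$ to a fixed compact metric space $Z$, and $G$ is continuous with compact support on $Z\times\R^r$. Let $\iota F$ be the sequence of functions that equal $V_i^{-1/p}G(u_i(x),t)$ at $\theta_i(x,t)$ and vanish outside the charts.

\begin{lemma}\label{iota} The map $\iota$ extends to a linear isometry $L^p(\wt\bK)\to\bL$ that preserves the $U_d$ seminorm. Its image is the closure of the set of sequences such that $|f_i|\leq CV_i^{-1/p}$ and $f_i$ vanishes outside $\theta_i(\wt K_i(R))$, for some fixed $C$ and $R$.
\end{lemma}

\begin{proof} Moving a function through a chart with the factor $V_i^{-1/p}$ preserves both norms, because $D/p=d+1$. After summing over the lifts, the integrands that define the two norms on $\wt K_i$ are fixed continuous functions of the values of $u_i$ and $\chi_i$. So the norms converge to those of $F$. In particular $\iota$ is well defined on elementary functions.

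Let $\{b_s\}$ be a locally finite continuous partition of unity on $\R^r$ whose supports have diameter less than $1/2$. A point $x$ has at most one lift in each support. Hence a bounded function with bounded support, on $\wt\bK$ or on $\wt K_i$, is a finite sum $\sum_su_s(x)b_s(t)$ with bounded $u_s$. Bounded measurable functions on $\bK$ are ultra limits almost everywhere. So elementary functions are dense in $L^p(\wt\bK)$, and the image is as described. Lemma \ref{sharp} lets us pass to limits in the $U_d$ seminorm.
\end{proof}

The next proposition is a qualitative Freiman theorem for locally compact groups; compare \cite{GR} for discrete groups. Its proof follows the classical structure theory of compactly generated groups. The argument about bounded gaps in the first step also appears in \cite{Fi}.

\begin{proposition}\label{charts} For every approximate group $S$ in $\bA$ there is an ultra chart such that the image of $\iota$ is $\bL_S$.
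\end{proposition}

\begin{proof} Let $\bS=\prod_\omega S_i$ and $\bB=\bigcup_ll\bS$. Call a set bounded if it lies in some $l\bS$. There is a finite set $X\subset3\bS$ with $2\bS\subset\bS+X$. So bounded sets are covered by finitely many translates of $\bS$, and $\bB=\bS+\<X\>$.

\medskip

\noindent{\bf Step 1. (A lattice)}~We find a subgroup $\Lambda\cong\Z^r$ of $\bB$ that meets every bounded set in a finite set and satisfies $\bB=n\bS+\Lambda$ for some $n$. Start with $\Lambda=0$ and consider the elements $x\in X$ one after the other. Put $Z_l=\{z\in\Z:zx\in l\bS+\Lambda\}$. If every $Z_l$ is finite, we replace $\Lambda$ by $\Lambda\oplus\Z x$, which keeps the finiteness property.

Otherwise $Z_l$ is infinite for some $l\geq2$. Covering $2l\bS$ by translates of $\bS$ shows that $Z_l+Z_l\subset Z_2+W\subset Z_l+W$ for a finite set $W$. Take $a\in Z_l$ with $a>\max_{w\in W}|w|$. Then for each $z\in Z_l$ there is an element of $Z_l$ in the interval $(z,z+2a)$. Since $Z_l$ is symmetric and contains $0$, it has bounded gaps. So $\Z x$ is already bounded modulo $\Lambda$.

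At the end every $\Z x$ with $x\in X$ is bounded modulo $\Lambda$, and hence so is $\bB$.

\medskip

\noindent{\bf Step 2. (The compact groups)}~Let $\lambda_i:\Z^r\to A_i$ be homomorphisms that represent an isomorphism $\lambda:\Z^r\to\Lambda$. The open set $O_i=(n+1)S_i$ contains the compact closure $C_i$ of $nS_i$. Let ${\bf O}=(n+1)\bS$, and let $Y$ be the finite set $\lambda^{-1}(3{\bf O})$. On $O_i\times\Z^r$ define
\begin{align*}
(a,z)&\sim(b,z+y)&&\text{if }y\in Y\text{ and }a=b+\lambda_i(y),\\
(a,z)+(b,z')&=(c,z+z'+y)&&\text{if }y\in Y,\ c\in O_i\text{ and }a+b=c+\lambda_i(y).
\end{align*}
With the same definitions on ${\bf O}\times\Z^r$, the map $(a,z)\mapsto a+\lambda(z)$ identifies the classes with the elements of the group $\bB$. So the following statements hold there: $\sim$ is an equivalence relation, the sum is a well defined abelian group operation on the classes, every class has a representative with $a\in n\bS$, and $\lambda$ is injective on $Y$. These are first order statements, since $Y$ is finite and the definitions commute with translations in $\Z^r$. By \L o\'s's theorem they hold for almost all $i$.

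Let $H_i$ be the resulting group, with the quotient topology. The relation $\sim$ is closed, and the quotient map is open and injective on each $O_i\times\{z\}$. The operations are locally those of $A_i$. Thus $H_i$ is a locally compact group, and $\theta_i(a,z)=a+\lambda_i(z)$ is a homomorphism and a local homeomorphism $H_i\to A_i$.

We regard $O_i=O_i\times\{0\}$ and $\Z^r=\{0\}\times\Z^r$ as subsets of $H_i$. Their intersection is finite and $H_i=C_i+\Z^r$. So $\Z^r$ is discrete and $K_i=H_i/\Z^r$ is compact.

\medskip

\noindent{\bf Step 3. (The coordinate $t$)}~Choose a continuous compactly supported $b$ on $H_i$ with $\sum_zb(u-z)=1$, and put $s(u)=\sum_zb(u-z)z$. Then
$$t_i(u)=\int_{K_i}(s(u+w)-s(w))\,dw$$
is a continuous homomorphism $H_i\to\R^r$ that is the identity on $\Z^r$. With $\chi_i=t_i\bmod\Z^r$, the map $u\mapsto(u+\Z^r,t_i(u))$ identifies $H_i$ with $\wt K_i$.

Let $y_0=\max_{y\in Y}|y|$. The supremum $M_i$ of $|t_i|$ on $O_i$ is finite since $O_i\subset C_i+Y$. From $O_i+O_i\subset O_i+Y$ we get $2M_i\leq M_i+y_0$. Hence $M_i\leq y_0$, and
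$$\wt K_i(R)\subset O_i+\{z\in\Z^r:|z|\leq R+y_0\}.$$
For fixed $R$ the map $\theta_i$ is injective on this set for almost all $i$, by the definition of $Y$. Injectivity on $\wt K_i(2R)$ gives the condition on additive quadruples in $\wt K_i(R)$. A local isomorphism multiplies Haar measure by a constant $V_i$. So we obtain an ultra chart by letting the radii grow slowly.

Finally, for almost all $i$, each $\theta_i(\wt K_i(R))$ lies in some $lS_i$ with $l=l(R)$, and $lS_i\subset\theta_i(\wt K_i(ly_0+1))$. For $R\geq1$ the measure of $\wt K_i(R)$ is between $1$ and $(2R+1)^r$. Thus $V_i$ is comparable to $\mu(S_i)$, and lemma \ref{iota} identifies the image of $\iota$ with $\bL_S$.
\end{proof}

\section{The main theorem}

A {\bf nilspace factor of an ultra chart} is a strong $k$-step factor $\gamma:\bK\to N$ together with a continuous morphism $\chi_N:N\to\T^r$ such that $\chi=\chi_N\circ\gamma$ almost everywhere. The map $\wt\gamma(x,t)=(\gamma(x),t)$ from $\wt\bK$ to $\wt N$ then preserves the measures on points and cubes. The Euclidean rank of $\wt N$ is the number $\rho$ in lemma \ref{sharp}, because the Haar measure on $N$ has full support.

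\begin{theorem}[Main theorem]\label{main} Let $A_i$ be locally compact groups and $f\in\bL$. There are countably many ultra charts, with embeddings $\iota_j$ and $k$-step nilspace factors $\wt\gamma_j:\wt\bK_j\to\wt N_j$, and functions $h_j\in L^p(\wt N_j)$, such that the elements $\iota_j(h_j\circ\wt\gamma_j)$ are pairwise disjoint and
$$\sum_j\|h_j\|_p^p\leq\|f\|_p^p,\qquad\Bigl\|f-\sum_j\iota_j(h_j\circ\wt\gamma_j)\Bigr\|_{U_{k+1}}=0.$$
\end{theorem}

\begin{remark} Suppose that the $A_i$ are compact of total measure one, and that the $f_i$ are bounded in $L^\alpha$ for some $\alpha>p$. Then $f\in\bL_S$ for $S=(A_i)$, only the identity chart is needed, and we recover Szegedy's statement. For $\alpha=p$, normalized indicator functions of small subgroups show that other charts are needed.
\end{remark}

We first treat a single ultra chart.

\begin{proposition}\label{one} For every $F\in L^p(\wt\bK)$ there is a nilspace factor of the ultra chart such that the function $h$ defined by $h\circ\wt\gamma=\E(F|\wt\gamma)$ satisfies $\|F-h\circ\wt\gamma\|_{U_d}=0$. Moreover, for each large $l$, the map $\chi_N$ factors through $N_l$, and for almost all $i$ the difference $\chi_N\circ\phi_{l,i}-\chi_i$ is a constant. These constants tend to $0$.
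\end{proposition}

\begin{proof} For $z\in\Z^r$ let $F_z(x)=F(x,\{\chi(x)\}+z)$, where $\{\chi(x)\}$ is the lift in $[0,1)^r$. By (S1) and (S2) there is a strong factor $\gamma$ in which $\chi$ and all the functions $\E(F_z|\F_k)$ are measurable. Then $\E(F_z|\gamma)=\E(F_z|\F_k)$.

Let $u=\lim u_i$ be a coordinate of $\chi$, viewed as a map into the complex unit circle. For large $l$ the function $\E(u|\gamma_l)$ has positive $U_2$ norm. The $U_2$ norm of a function on $N_l$ is that of its projection to the one step factor \cite[\S2.8]{Sz}, which is an affine compact group. So $u$ correlates with $\xi\circ\gamma_l$ for a continuous morphism $\xi$ from $N_l$ to the circle. Both $u_i$ and $\xi\circ\phi_{l,i}$ are constant multiples of characters of $K_i$. By orthogonality they are proportional for almost all $i$. Rotating $\xi$, and doing this for each coordinate, we obtain $\chi_N$. The same orthogonality gives the last assertion for every larger $l$.

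Put $G=F-h\circ\wt\gamma$, and let $b$ be a member of the partition of unity from lemma \ref{iota}. The function
$$G'(x)=\sum_zb(\{\chi(x)\}+z)\,\bigl(F_z-\E(F_z|\F_k)\bigr)(x)$$
satisfies $\E(G'|\F_k)=0$, so $\|G'\|_{U_d}=0$. Consider a cube in $\bK$ all of whose vertices lift to the support of $b$. The alternating sums of these lifts over two dimensional faces are integer vectors of norm less than $1$, so the lifts form a cube. Therefore $\|b(t)G\|_{U_d}=\|G'\|_{U_d}=0$. The sum of the functions $b(t)G$ converges to $G$ in $L^p$, and so $\|G\|_{U_d}=0$.
\end{proof}

\noindent{\it Proof of theorem \ref{main}.}~By proposition \ref{scales} only countably many $P_\mathfrak{s}f$ are non-zero, and we may replace $f$ by their sum. For each of these scales choose $S\in\mathfrak{s}$. Two translates of the ideal $\bL_S$ by elements of $\bA$ are equal if the elements are congruent modulo $\bigcup_ll\bS$, and are disjoint otherwise. By the definition of commensurability these translates generate $\bL_\mathfrak{s}$.

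So $P_\mathfrak{s}f$ is a countable sum of its projections to pairwise disjoint translates of $\bL_S$. By proposition \ref{charts} each translate is the image of the embedding of an ultra chart. Apply proposition \ref{one} to each summand. This keeps the summand in its ideal, does not increase its $L^p$ norm, and changes it by an element of zero $U_d$ seminorm. Both series converge in $\bL$, so their difference has zero $U_d$ seminorm.\qed

\section{The main theorem under a majorant}

In this chapter groups are compact of total measure one. Each function is bounded, but not uniformly so.

\begin{theorem}[Second version of the main theorem]\label{main2} Suppose that $|f_i|\leq\nu_i$ on $K_i$ and that $\lim\E\nu_i=\lim\E\Phi_{\nu_i}^3=1$. Then there are functions $g_i$ with $|g_i|\leq1$ such that $\lim\|f_i-g_i\|_{U_{k+1}}=0$ and $\lim g_i=h\circ\gamma$, where $\gamma:\bK\to N$ is a strong $k$-step factor and $h$ is a Borel function on $N$.
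\end{theorem}

\subsection{Flat weights}

For $k\geq0$ we call $\nu\geq0$ {\bf $(k,\eta)$-flat} if $\E\nu\geq1-\eta$ and $\E\Phi_\nu^3\leq1+\eta$, where $\Phi_\nu$ is formed with $k$ derivatives. For $k=0$ this means $\Phi_\nu=\E\nu$. We write $o(1)$ for quantities that tend to $0$ with $\eta$, uniformly in the group and in $\nu$.

\begin{lemma}\label{flat} Let $k\geq1$ and let $\nu$ be $(k,\eta)$-flat. Then
\begin{enumerate}
\item $\E\nu=1+o(1)$, $\|\Phi_\nu-1\|_3=o(1)$ and $\|\nu-1\|_{U_{k+1}}=o(1)$,
\item $(\nu+1)/2$ is $(k,\eta)$-flat,
\item $\Delta_t\nu$ is $(k-1,o(1))$-flat for $t$ outside a set of measure $o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof} By monotonicity of the Gowers norms, for all $k\geq0$ and $\nu\geq0$,
\begin{equation}\label{mono}
(\E\nu)^{2^k}\leq\E\Phi_\nu\leq(\E\Phi_\nu^3)^{1/3}.
\end{equation}
Together with the inequality $|x-1|^3\leq x^3-3x+2$ for $x\geq0$, this gives the first two estimates. It follows that $a=\|\nu\|_{U_d}=1+o(1)$. Expanding and using (\ref{gcs}),
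$$\|\nu+1\|_{U_d}^D+\|\nu-1\|_{U_d}^D\leq(a+1)^D+(a-1)^D.$$
Since $\|\nu+1\|_{U_d}\geq1+\E\nu$, the third estimate follows.

The function $\Phi_{(\nu+1)/2}$ is an average of functions $\Phi'(h)=\E_x\prod_{v\in\{0,1\}^k}\nu_v(x+v\cdot h)$ with $\nu_v\in\{\nu,1\}$. The moment $\E\Phi'^3$ is the average over $a,b\in K$ of the $k$-dimensional Gowers inner product of the functions $\nu_v(x)\nu_v(x+a)\nu_v(x+b)$. The Gowers--Cauchy--Schwarz and H\"older inequalities bound it by $\prod_v(\E\Phi_{\nu_v}^3)^{1/2^k}\leq1+\eta$. Convexity gives the second claim.

For the last claim let $a(t)=\E\Delta_t\nu$ and $Q(t)=\E\Phi_{\Delta_t\nu}^3$, the latter formed with $k-1$ derivatives. Then $\E a\geq1-2\eta$ and $\E Q\leq1+\eta$. Put $n=3\cdot2^{k-1}$. The functions $Q-a^n$ and $a^n-1-n(a-1)$ are non-negative, the first by (\ref{mono}). Their sum has mean at most $(2n+1)\eta$. So $a$ and $Q$ tend to $1$ in measure.
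\end{proof}

Define the cut norm
$$\|f\|_{\square_n}=\sup\Bigl|\E_{y\in K^n}f(y_1+\dots+y_n)\prod_{s=1}^nb_s(y)\Bigr|,$$
where $|b_s|\leq1$ and $b_s$ does not depend on $y_s$. Using the Cauchy--Schwarz inequality $n$ times gives $\|f\|_{\square_n}\leq\|f\|_{U_n}$. The key point is that a converse holds under a flat weight.

\begin{proposition}\label{cut} For every $k\geq0$ and $\delta>0$ there is $\eta>0$ with the following property. If $\nu$ is $(k,\eta)$-flat, $|f|\leq\nu$ and $\|f\|_{U_{k+1}}\geq\delta$, then $\|f\|_{\square_{k+1}}\geq\eta$.
\end{proposition}

\begin{proof} We use induction on $k$. For $k=0$ both norms equal $|\E f|$. Let $k\geq1$. The positive constants $c_1,c_2$ below depend only on $k$ and $\delta$.

The function $X(t)=\|\Delta_tf\|_{U_k}^{2^k}$ has mean at least $\delta^D$. It is at most $Q(t)^{2/3}$, with $Q$ as in the previous proof, so $\E X^{3/2}\leq2$. By H\"older's inequality $X\geq\delta^D/2$ on a set of measure at least $c_1$. For small $\eta$, lemma \ref{flat} and the induction hypothesis give $\E_t\|\Delta_tf\|_{\square_k}\geq2c_2$.

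For each $t$ we choose test functions that attain half of this cut norm. Taking them from a countable dense family makes the choice measurable. We then shift $y_1$ by a new variable $x$ and put $x'=x+t$. With $\sigma=y_1+\dots+y_k$ we obtain
$$c_2\leq\E_{x,x',y}\,f(x+\sigma)\overline{f(x'+\sigma)}B_{x,x'}(y).$$
For fixed $x,x'$ the function $B_{x,x'}$ is a product of $k$ factors bounded by $1$, of which the $s$-th does not depend on $y_s$. Let $W(x',y)=\E_xf(x+\sigma)B_{x,x'}(y)$. Then $|W|\leq\E\nu\leq2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{weighted}
c_2^2\leq2\,\E_{x',y}\,\nu(x'+\sigma)|W(x',y)|^2.
\end{equation}

We now replace $\nu$ by $1$ in (\ref{weighted}). Expand the square, using variables $x$ and $x''$. For fixed $x,x',x''$, the average over $y$ in the error is at most the $\square_k$ norm, and hence the $U_k$ norm, of the function
$$z\mapsto(\nu-1)(x'+z)f(x+z)\overline{f(x''+z)}.$$
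The $2^k$-th power of this $U_k$ norm has average $\E_h\Phi_{\nu-1}|\Phi_f|^2$ over $x,x',x''$. Since $|\Phi_f|\leq\Phi_\nu$ and $|\Phi_{\nu-1}|\leq\Phi_{\nu+1}$, we get
\begin{align*}
\bigl|\E(\nu-1)(x'+\sigma)|W|^2\bigr|^{2^k}&\leq\E_h|\Phi_{\nu-1}|\,\Phi_\nu^2\\
&\leq\|\Phi_{\nu-1}\|_2+\|\Phi_{\nu+1}\|_3\,\|\Phi_\nu+1\|_3\,\|\Phi_\nu-1\|_3.
\end{align*}
This is $o(1)$ by lemma \ref{flat}, because $\|\Phi_{\nu-1}\|_2=\|\nu-1\|_{U_{k+1}}^{2^k}$. So for small $\eta$
$$c_2^2/4\leq\E|W|^2=\E_{x'}\E_{x,y}\,f(x+\sigma)B_{x,x'}(y)\overline{W(x',y)}\leq2\|f\|_{\square_{k+1}}.$$
The last step uses that $W$ is bounded by $2$ and does not depend on $x$.
\end{proof}

\noindent{\it Proof of theorem \ref{main2}.}~We first find a model in the cut norm. This is the dense model argument of \cite{Gow2},\cite{RTTV}, with the test functions of Zhao \cite{Zh}.

Call $u$ a cut function if it is an average of functions of the form $\E\bigl(\prod_sb_s(y)\bigm|y_1+\dots+y_d=x\bigr)$, with $b_s$ as in the definition of $\square_d$. A product of two cut functions is a cut function. Indeed, write the second variable as $y+z$, where $z$ is uniform on the subgroup $\sum z_s=0$, and fix $z$. So the sequences $(Cu_i)$, with $C$ a constant and $u_i$ cut functions, form an algebra that contains $1$ and is closed under conjugation.

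By lemma \ref{flat}, every member $(u_i)$ of this algebra satisfies $\lim\<\nu_i-1,u_i\>=0$. By polynomial approximation the same holds for $(|u_i|)$. Hence
$$|\lim\<f_i,u_i\>|\leq\lim\<\nu_i,|u_i|\>=\|\lim u_i\|_{L^1(\bK)}.$$
By the Hahn--Banach theorem this functional is represented by some $g=\lim g_i$ with $|g_i|\leq1$. This means that $\lim\|f_i-g_i\|_{\square_d}=0$.

The function $(f_i-g_i)/2$ is dominated by $(\nu_i+1)/2$. So lemma \ref{flat} and proposition \ref{cut} give $\lim\|f_i-g_i\|_{U_d}=0$. By (S1) we may replace $g$ by $\E(g|\F_k)$, and by (S2) this has the form $h\circ\gamma$.\qed

\subsection{An example involving symmetric matrices}

Here we prove theorem \ref{example}. Let $m=2^k$, let $q\equiv1\pmod4$ be a prime, and let $W$ be the space of symmetric $m\times m$ matrices over $\mathbb{F}_q$. Implied constants depend only on $k$. Let $\mu_t$ be the density of the random matrix $t\,vv^{\rm T}$, where $v\in\mathbb{F}_q^m$ is uniform, with respect to the uniform distribution on $W$. For a non-square $\tau$ put
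$$\nu_0=(\mu_1+\mu_\tau)/2,\qquad f_0=(\mu_1-\mu_\tau)/2.$$

\medskip

\noindent{\bf Step 1. (Fourier coefficients)}~A linear form $\xi$ on $W$ is the same as a quadratic form in $v$. If its rank is $r$, then diagonalizing it and evaluating Gauss sums gives $\hat\mu_1(\xi)=\pm q^{-r/2}$ and $\hat\mu_\tau(\xi)=(-1)^r\hat\mu_1(\xi)$. So $\hat\nu_0$ lives on even ranks and $\hat f_0$ on odd ranks. There are $O(q^{mr-r(r-1)/2})$ forms of rank $r$, and exactly $q^m-1$ of rank one. For the $m$-fold convolution $\nu_0^{*m}$ and for $f_0$ we get
\begin{equation}\label{four}
\|\nu_0^{*m}-1\|_2^2=O(1/q),\qquad\sum_\xi|\hat f_0(\xi)|^{2m}\geq1-q^{-m},\qquad|\hat f_0|\leq q^{-1/2}.
\end{equation}

\medskip

\noindent{\bf Step 2. (The third moment)}~We show that $\|\nu_0^{*m}\|_3=O(1)$. The function $\nu_0^{*m}$ is an average of the densities $\pi_B$ of $X^{\rm T}BX$, where $B$ is an invertible diagonal matrix and $X$ is a uniform $m\times m$ matrix.

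Let $S\in W$ have corank $c$. We count the solutions of $X^{\rm T}BX=S$ with $\dim\ker X=a$. Since $\ker X\subset\ker S$, there are $O(q^{a(c-a)})$ choices for the kernel. It remains to choose $m-a$ independent vectors with prescribed $B$-inner products.

The $j$-th vector lies in an affine space of dimension $m-j+1$ and satisfies one quadratic equation there. At a solution that is independent of the earlier vectors, this equation has non-zero derivative along the affine space. So if such a solution exists, the equation is non-trivial and has at most $2q^{m-j}$ solutions. Multiplying these bounds and normalizing gives
$$\pi_B(S)=O\bigl(\max_aq^{a(c-a)-a(a-1)/2}\bigr).$$
The matrices of corank $c$ have measure $O(q^{-c(c+1)/2})$. The claim now follows from
$$\frac{c(c+1)}2-3\Bigl(a(c-a)-\frac{a(a-1)}2\Bigr)=\frac{(c-3a)(c-3a+1)}2\geq0.$$

\medskip

\noindent{\bf Step 3. (Lifting to degree $k$)}~Let $K^{(n)}$ be the $\mathbb{F}_q$-vector space with coordinates $x_{a,j,s}$, where $a\leq\dim W$, $j\leq n$ and $s\leq k$. Define $P:K^{(n)}\to W$ in a basis of $W$ by $P_a(x)=\sum_j\prod_sx_{a,j,s}$. Put $\nu=\nu_0\circ P$ and $f=f_0\circ P$. We fix $q$ and let $n\to\infty$.

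Let $e_q$ be the standard character of $\mathbb{F}_q$, and let $T(h)=\sum_{v\in\{0,1\}^k}(-1)^{|v|}P(x+v\cdot h)$, which does not depend on $x$. For $\xi\neq0$, both $\xi(P)$ and $\xi(T)$ are sums of $n$ independent copies of a non-constant random variable. So $P$ and $T$ become equidistributed in $W$.

Expanding $\nu_0$ or $f_0$ into characters writes $\Phi_\nu$ or $\Phi_f$ as a fixed linear combination of the functions
$$h\mapsto\E_x\,e_q\Bigl(\sum_{v\in\{0,1\}^k}(-1)^{|v|}\xi_v(P(x+v\cdot h))\Bigr).$$
If all the $\xi_v$ equal $\xi$, this function is $e_q(\xi(T(h)))$. Otherwise its $L^2$ norm is the $n$-th power of its norm for $n=1$, and that norm is less than $1$. To see this, pick a coordinate $a$ in which the $\xi_v$ differ, and let $h_s$ be the unit vector in direction $x_{a,1,s}$. The polynomials $\prod_s(x_s+v_s)$, $v\in\{0,1\}^k$, form a basis of the multilinear polynomials, and only the multiples of their alternating sum are constant. So the phase is not constant in $x$.

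Consequently
$$\Phi_\nu-\nu_0^{*m}\circ T\to0\ \text{ in }L^3,\qquad\|f\|_{U_d}^D=\E|\Phi_f|^2\to\sum_\xi|\hat f_0(\xi)|^{2m}.$$

\medskip

\noindent{\bf Step 4. (No correlation)}~We work in the ultra product over $n$ and write $\zeta_\xi=e_q(\xi(P))$. Let $G=\{g_v\}_{v\neq0}$ be a system bounded by $1$. Since $P$ has degree $k$, the function $[G]\overline{\zeta_\xi}$ is the convolution of the functions $g_v\overline{\zeta_\xi}$. The vertices $e_1$ and $e_2$ of a random cube are independent, so (S4) gives
$$|\<[G],\zeta_\xi\>|\leq\|\E(g_{e_1}\overline{\zeta_\xi}|\F_{k-1})\|_2\,\|\E(g_{e_2}\overline{\zeta_\xi}|\F_{k-1})\|_2.$$
The equidistribution of $T$ means that $\|\zeta_\xi\|_{U_k}=0$ for $\xi\neq0$. By (S1) the spaces $\zeta_\xi L^2(\F_{k-1})$ are pairwise orthogonal. Bessel's inequality gives $\sum_\xi|\<[G],\zeta_\xi\>|\leq1$, and so $|\<f,[G]\>|\leq q^{-1/2}$ by (\ref{four}). As $G$ was arbitrary, for almost all $n$ we have $|\<f,[G]\>|\leq2q^{-1/2}$ for all such systems on $K^{(n)}$.

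\medskip

Now let $q\to\infty$, take such an $n$ large enough in terms of $q$, and divide $\nu$ and $f$ by $\E\nu$. Then $\Phi_\nu$ tends to $1$ in $L^2$ and is bounded in $L^3$, so it tends to $1$ in $L^s$ for all $s<3$. The first paragraph of the proof of lemma \ref{flat} shows that $\|\nu\|_{U_d}\to1$ implies $\|\nu-1\|_{U_d}\to0$. The second assertion of the theorem follows from (\ref{four}) and step 3. The third follows from step 4, lemma \ref{dual} with $r=0$, and $\|f\|_1\leq1$.\qed

\section{Consequences of the main theorem}

\subsection{Regularization and inverse theorems}

We first record the finite form of the main theorem that we need. Let $f\in\bL$ with $\|f\|_p\leq1$, and let $\tau>0$. By proposition \ref{scales} there are approximate groups $S_1,\dots,S_J$ in different scales such that $\sum_jP_{S_j}f$ is within $\tau$ of $\sum_\mathfrak{s}P_\mathfrak{s}f$ in $\bL$. Write $P_{S_j}f=\iota_jF_j$ by proposition \ref{charts}, and let $\gamma_j,h_j$ be given by proposition \ref{one}. Then
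\begin{equation}\label{finite}
f=\sum_{j=1}^J\iota_j(h_j\circ\wt\gamma_j)+f'+f'',\quad\|f'\|_p\leq\tau,\quad\|f''\|_{U_d}=0,\quad\sum_j\|h_j\|_p^p\leq1.
\end{equation}

Compactly supported Lipschitz functions on the spaces $N_l\times\R^r$ give a dense subset of $L^\alpha(\wt N)$ for every $1\leq\alpha<\infty$. Let $g$ be such a function, with $l$ large. By the last assertion of proposition \ref{one}, we can shift the coordinate $t$ by amounts tending to $0$ so that $\chi_i=\chi_N\circ\phi_{l,i}$ exactly. This does not change $\iota$. Then $g$ and $\phi_{l,i}$ define local nilspace polynomials of a fixed complexity. For each $b>0$ they are $b$-balanced for almost all $i$, because $\gamma_l$ is a strong factor.

\medskip

\noindent{\it Proof of theorem \ref{reg}.}~Suppose that for each $i$ there is a counterexample with $M=i$. These define an element $f\in\bL$. Use (\ref{finite}) with $\tau=\epsilon/(4D)$. Approximate each $h_j$ within $\tau/J$ in $L^p$ by a function $g_j$ as above, with $\|g_j\|_p\leq\|h_j\|_p$. Then $f=f_s+f_e+f_r$, where
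$$f_s=\sum_j\iota_j(g_j\circ\wt\gamma_j),\qquad\|f_e\|_p\leq2\tau,\qquad\|f_r\|_{U_d}=0.$$
By proposition \ref{scales} we have $\|f_s\|_{U_d}^D=\sum_j\|g_j\|_{U_d}^D$. Both $f$ and $f_s$ have $U_d$ seminorm at most $1$, so this sum differs from $\|f\|_{U_d}^D$ by at most $2D\tau<\epsilon$.

Let $m$ bound $J$ and all the complexities. The conclusions of the theorem then hold with this $m$ for almost all $i$, a contradiction.\qed

\medskip

\noindent{\it Proof of theorem \ref{inv}.}~Again a sequence of counterexamples defines $f\in\bL$, now with $\|f\|_{U_d}\geq\delta$. Take $\tau<\delta$ in (\ref{finite}), and let $\rho_j$ be the Euclidean ranks. By proposition \ref{scales} and lemma \ref{sharp},
$$(\delta-\tau)^D\leq\sum_j\|h_j\|_{U_d}^D\leq\sum_j\kappa^{\rho_jD}\|h_j\|_p^D\leq\max_j\kappa^{\rho_jD}\|h_j\|_p^{D-p}.$$
Fix $j$ attaining the maximum, and note that $D/(D-p)=(k+2)/(k+1)$. For small $\tau$, duality gives a Lipschitz function $g$ as above with $\|g\|_{p'}<1$ and
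$$|\<h_j,g\>|>(1-\epsilon)(\delta/\kappa^{\rho_j})^{\frac{k+2}{k+1}}.$$
Let $\psi_i$ be the corresponding local nilspace polynomials, normalized in $L^{p'}$. They have Euclidean rank $\rho_j$, and $\|\psi_i\|_{p'}\to\|g\|_{p'}$. As in lemma \ref{iota}, their inner products with $P_{S_j}f$ tend to $\<F_j,g\circ\wt\gamma_j\>=\<h_j,g\>$.

It remains to see that $w=f-P_{S_j}f$ contributes nothing. For a suitable $I=I_{lS_j}$ we have $|\psi_i|\leq CI_i^{p-1}$. Splitting according to whether $|w_i|\leq I_i$,
$$\int|w_i|I_i^{p-1}\leq\bigl\||w_i|\wedge I_i\bigr\|_p+\|w_i\|_p\,\bigl\||w_i|\wedge I_i\bigr\|_p^{p-1}.$$
This tends to $0$ because $w$ is disjoint from $I$. So (\ref{corr}) holds for almost all $i$, a contradiction.\qed

\medskip

\noindent{\it Proof of theorem \ref{sparse}.}~Take counterexamples $f_i$ with $\eta=1/i$ and $M=i$, and apply theorem \ref{main2}. The first conclusion holds for almost all $i$, so we may assume that the second one fails. Then $|h|\leq1$ and $\|h\|_{U_d}\geq\delta$, so $\|h\|_1\geq\|h\|_p^p\geq\delta^p$.

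Choose a Lipschitz function $u$ on some $N_l$ with $|u|\leq1$ and $|\<h,u\>|>(1-\epsilon)\delta^p$, and put $\psi_i=u\circ\phi_{l,i}$. Lemma \ref{dual} and the bound $\|f_i-g_i\|_1\leq2$ give $\lim\<f_i-g_i,\psi_i\>=0$. So $\lim\<f_i,\psi_i\>=\<h,u\>$, a contradiction.\qed

\subsection{Optimality of the inverse theorem}\label{optimal}

Fix $n\geq0$ and $J\geq1$. Let $A=\R^n\times H_J$, where $H_1<\dots<H_J$ are finite groups, with counting measure, whose successive indices tend to infinity. Let $u$ be a Gaussian on $\R^n$ with $\|u\|_p=1$, and put
$$f=J^{-1/p}\sum_{j=1}^Ju\otimes|H_j|^{-1/p}1_{H_j}.$$
The summands belong to different scales. So $\|f\|_p\to1$ and $\|f\|_{U_d}\to\delta:=\kappa^nJ^{-d/D}$.

A local nilspace polynomial $\psi$ of bounded complexity and volume $V$, normalized in $L^{p'}$, is $O(V^{-1/p'})$ and is supported on a set of measure $O(V)$. Its inner product with the $j$-th summand therefore tends to $0$ unless $V$ is comparable to $|H_j|$. This can happen for only one $j$. If $\|\psi\|_{p'}\leq1$, it follows that
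$$|\<f,\psi\>|\leq J^{-1/p}+o(1)=(\delta/\kappa^n)^{\frac{k+2}{k+1}}+o(1).$$

In the chart of $\psi$, the group $K$ has dimension $n$. The fibres of $\chi$ are finite, because $\theta$ maps them to cosets of compact subgroups of $A$. So the Euclidean rank of $\psi$ is at least $n$. Thus, for every value of $\rho$, the factor $1-\epsilon$ in (\ref{corr}) cannot be replaced by any constant larger than $1$, and this remains so for arbitrarily small $\delta$. The case $J=1$ gives equality in (\ref{rank}).

\end{document}
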